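# Precise and Decidable Subtyping for Asynchronous Multiparty Sessions with Finite Buffers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous session subtyping tells when a participant may reorder its sends and receives without harming the rest of a system. The precise relation for multiparty sessions is known, but it is undecidable, and it assumes that queues never fill up. On a network with finite buffers it is unsound, however large the buffers are.

We give a subtyping for finite buffers that is both precise and decidable. It is graded: T ≤_d T′ holds exactly when T can replace T′ in every live system, with any buffer capacities, once d slots are added to the channels of the replaced participant. Grade 0 is synchronous subtyping, and grade ∞ is the relation of Ghilezan et al. Finite grades are decidable in polynomial time for a fixed number of slots, and the general problem is PSPACE-complete. For two classes of looping protocols a cubic grade always suffices, so the unbounded relation is decidable on them.

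We also show that the two obvious alternatives fail. If the capacity is fixed and known, precise subtyping is undecidable, even with three participants and one-place buffers, where every system is finite-state. If grades are dropped, every transitive relation between grades 1 and ∞ is undecidable.

## 1 Introduction

Distributed programs are commonly built from components that exchange messages according to an agreed protocol. **Multiparty session types** [13] describe the part that each component plays, so that components can be checked one at a time. An implementation seldom follows its type literally. To hide latency, it sends early and postpones receptions until it needs the data. *Session subtyping* says which of these changes are harmless.

*Precise subtyping.* A subtyping is **sound** if a subtype can replace its supertype in every correct system. It is **complete** if it relates all pairs of types with this property, and **precise** if it is both. Ghilezan, Pantović, Prokić, Scalas and Yoshida [12] found the precise subtyping for asynchronous multiparty sessions.

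Two obstacles separate their relation from practice. First, it is undecidable, already for two participants [4, 15]. They leave decidable approximations as future work, and the general algorithms found so far are incomplete [1, 2, 3, 8]. Second, it is designed for unbounded queues, whereas TCP sockets, Go channels and MPI can block a sender.

*Finite buffers.* The second obstacle does not disappear when buffers are large. Consider the simplest optimisation, in which participant r sends b before waiting for a:

> T′ = μt. p?a. p!b. t  T = μt. p!b. p?a. t

With unbounded queues, T is a subtype of T′. Now let every buffer hold k messages, and let p have the type

> S_k = (r!a)^{2k+1}. μt. r?b. r!a. t

Participant p can finish its initial burst only after r has received k+1 messages. Type T′ does receive them, and the system runs forever. Type T overfills its output buffer after receiving only k, and the system deadlocks. Thus the optimisation is unsafe for *every* k. However, it becomes safe in every context, and for every k, if r is given one more output slot.

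This suggests that a subtyping should state how much buffer space a replacement needs. Can such a relation be precise, and can it be decided? Finiteness alone does not settle this, because preciseness quantifies over infinitely many contexts.

*Contributions.* We define a **graded subtyping** ≤_d and prove that it is precise (Theorem 4.6) and decidable for finite d (Theorem 5.1). To our knowledge, it is the first session subtyping that allows reordering and has both properties. Grades add up along chains of refinements and across participants, so local checks yield buffer bounds for a whole system (Corollaries 4.3 and 4.7). Grades also give new decidable fragments of the unbounded relation (Theorem 5.3).

Three further results show that the design is forced. Reordering a choice-free loop is never safe in all contexts without extra slots (Theorem 6.1). Fixing the capacity destroys decidability (Theorem 7.1). So does asking for a single transitive relation (Theorem 7.3).

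| Replacement must be safe for | Precise relation | Complexity |
|---|---|---|
| rendezvous | ≤_0 | polynomial (known) |
| unbounded queues | ≤_∞ | undecidable (known) |
| all capacities, with d extra slots | ≤_d | **PSPACE-complete** (d in unary) |
| one known capacity k ≥ 1 | see Section 7.1 | **undecidable** for three participants, **decidable** for two |

*Overview.* Section 2 defines sessions with finite buffers, and Section 3 defines graded subtyping. Section 4 proves preciseness and Section 5 decidability. Section 6 applies the theory to double buffering. Section 7 proves the impossibility results, and Section 8 discusses related work.

## 2 Multiparty Sessions with Finite Buffers

We work with types and typing environments, as in the liveness theorem of [12, §7.2].

### 2.1 Syntax

**Definition 2.1.** *Session types* are the closed, guarded terms of the grammar

> T ::= ⊕_{i∈I} p!ℓ_i.T_i | &_{i∈I} p?ℓ_i.T_i | end | μt.T | t

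where I is finite and non-empty and the labels ℓ_i are distinct.

The first form is a *selection* and the second a *branching*. We also write p!{…} and p?{…}, and we write p!w or p?w for the sequence of actions that spells a word w. We identify a type with its regular tree. Its *states* are its distinct subtrees, and its *peers* are the participants that it mentions.

We omit payload sorts. A message ℓ(S) can be replaced by a choice among labels (ℓ,S′), one for each subsort S′ of S, without affecting liveness.

A *channel* pq is an ordered pair of distinct participants. In the type of r, the action p!ℓ sends on rp and p?ℓ receives on pr. These are the *output* and *input channels* of r.

A *machine* is a regular tree whose inner nodes are selections or branchings on named channels. A *system* is a finite family of machines in which each channel has at most one sender and at most one receiver, and these are distinct. A typing environment, which assigns types to finitely many participants, is a system.

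We fix a participant r, whose type is to be replaced. A *context* Γ is a typing environment without an entry for r.

### 2.2 Reductions and Liveness

A *capacity* κ maps channels to ℕ ∪ {∞}. A number stands for a constant capacity. A *configuration* gives a node for each machine and a FIFO queue for each channel. Initially, machines are at their roots and queues are empty.

**Definition 2.2 (Reduction).** A machine is *stalled* if, on some channel c where it is the sender, the queue holds more than κ(c) messages. A machine that is not stalled can move as follows.

- At a selection on c, it appends one of the node's labels to the queue of c and follows that edge.
- At a branching on c, if the head of the queue of c is one of the node's labels, it removes the head and follows that edge.

So a sender whose message does not fit waits until it does. Capacity 0 is rendezvous, and capacity ∞ gives the environment reductions of [12].

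A machine is *enabled* if it can move, and it then stays enabled until it moves. A *run* is a finite or infinite sequence of moves from the initial configuration. The *history* of a machine in a run is the path that it follows in its tree.

**Definition 2.3 (Liveness).** A run is *fair* if every machine that is enabled at some point moves afterwards. It is *complete* if every history is infinite or reaches end, and every message sent is received. A system is *κ-live* if all its fair runs under κ are complete.

For κ = ∞ this is the liveness of [12]. Complete runs are fair, and completeness depends only on the histories.

A *strategy* picks one label at each selection node of each tree. Every run follows some strategy. By round-robin scheduling, a finite run that follows a strategy extends to a fair one that follows it. The next two lemmas are versions of Kahn's determinacy principle [14] and of slack elasticity [18].

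**Lemma 2.4.** Let ρ and π be runs of a system under the same capacity. Let U be a set of machines that follow the same strategy in both runs. Assume that π is fair for the machines of U, and that:

- (a) on each channel from a machine outside U to one in U, the messages received in ρ form a prefix of those sent in π;
- (b) on each channel from a machine in U to one outside U, all messages sent in π are received in π.

Then the history in ρ of each machine of U is a prefix of its history in π.

*Proof.* We use induction on the steps of ρ. Let u ∈ U take a step after history h. By the induction hypothesis, h is a prefix of its history in π.

If the step is a reception, the same message is sent in π at the same position of the same channel, by the induction hypothesis or (a). If it is a send, the strategy fixes its label. So if u takes a step after h in π, it takes the same one.

Suppose that it takes none. Each message of u that has been received so far in ρ is eventually received in π, by the induction hypothesis or (b). As u is not stalled in ρ, it eventually ceases to be stalled in π. It is then eventually enabled, which contradicts fairness. ∎

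**Lemma 2.5.** A system is κ-live if and only if every strategy is followed by some complete run under κ. Hence a κ-live system is κ′-live for every κ′ ≥ κ.

*Proof.* If the system is live, take a fair run that follows the strategy. Conversely, let ρ be fair, and let π be a complete run that follows the same strategy. Apply Lemma 2.4 in both directions, with U the whole system. The two runs have the same histories, so ρ is complete. Finally, a complete run under κ is also a complete run under κ′. ∎

## 3 Graded Asynchronous Subtyping

The *mirror* mir(T′) of a type T′ of r is the machine obtained by exchanging selections and branchings while keeping the channels. It plays all the peers of r, in the order that T′ expects.

A *grade* is a capacity that is 0 outside the channels of r. Used as a grade, a number stands for that value on every channel of r.

**Definition 3.1.** T ≤_d T′ holds if the two-machine system (T, mir(T′)) is d-live.

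At grade 0 the two machines must use the same channel at every step. The definition then unfolds to synchronous subtyping [11], in which the subtype selects fewer labels and accepts more. In particular T ≤_0 T. By Lemma 2.5, the relations grow with d.

**Example 3.2.** Take T and T′ from Section 1, and give one slot to rp. The following four steps repeat forever: T sends b, the mirror sends a, T receives a, and the mirror receives b. So T ≤_d T′ by Lemma 2.5. One slot on pr works as well. More generally, one slot allows a single output to be moved before an adjacent input.

**Example 3.3.** The type μt.p?a.p!b.p!b.t is a subtype of μt.p?a.p!b.t at grade ∞. It is not a subtype at any finite grade, since the number of messages in transit grows without bound.

## 4 Preciseness of Graded Subtyping

**Definition 4.1 (Preciseness).** Say that T *safely replaces T′ with d extra slots* if, for every context Γ and every capacity κ,

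> Γ, r:T′ is κ-live implies Γ, r:T is (κ+d)-live.

Graded subtyping is *sound* if T ≤_d T′ implies this property, *complete* if the converse holds, and *precise* if it is both.

### 4.1 Soundness

We prove soundness for a slightly larger class of contexts, which includes mirrors.

**Theorem 4.2 (Soundness).** Let Γ be a system that neither sends on an output channel of r nor receives on an input channel of r. If T ≤_d T′ and Γ, T′ is κ-live, then Γ, T is (κ+d)-live.

*Proof.* We place a relay between Γ and T. It looks like T′ to Γ and like mir(T′) to T, and it has no storage of its own.

*The relay.* Give each channel c of r two queues. The *outer* queue has capacity κ(c) and is used by Γ. The *inner* queue has capacity d(c) and is used by T. Of these two, the *source* queue is the one on the sender's side, and the *target* queue is the one on the receiver's side.

The machines of Γ and T move as in Definition 2.2. The relay starts at the root of T′ and handles a node on channel c in two steps.

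- **Copy.** If the head of the source queue is a label ℓ of the node, append ℓ to the target queue. Leave the source queue unchanged.
- **Release.** Once the target queue is within its capacity, remove ℓ from the source queue and follow the edge ℓ.

Fix a strategy for Γ, T. The relay has no choices, and enabled components stay enabled. So there is a run π that follows the strategy and in which every enabled component eventually moves. We view π in three ways.

*The outer and inner views.* The outer view keeps the steps of Γ and the relay steps that change an outer queue. The inner view keeps the steps of T and the relay steps that change an inner queue. In both views, read a copy as a send and a release as a reception.

Each node handled by the relay contributes one step to each view. When the relay takes such a step, the copies made at all earlier nodes have been released. So the machine that it represents is not stalled. The outer view is therefore a run of Γ, T′ under κ, and the inner view is a run of (T, mir(T′)) under d.

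The machines of Γ and T are enabled in their views exactly when they are enabled in π. Hence a view can be unfair only to the machine represented by the relay.

*The direct view.* This view erases the relay. Messages reach their receivers unchanged and in order. Consider a channel c of r.

- If its sender is not stalled in π, then sent minus released messages is at most the source capacity.
- Released minus received messages is at most the target capacity. This holds at each release, and receptions only decrease it.

Adding the two bounds, an unstalled sender has at most κ(c)+d(c) unreceived messages on c. So the direct view is a run of Γ, T under κ+d.

*The relay does not get stuck.* Suppose that the relay waits forever to copy on c. Consider the view that contains the source queue of c. There the relay's machine stays at a branching on c and is never enabled again. That view is fair but not complete, which contradicts the liveness of its system.

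Suppose instead that the relay waits forever to release on c. Consider the view that contains the target queue. There the relay's machine is stalled forever, and some message is never received. Again the view is fair but not complete.

*Conclusion.* The relay therefore moves infinitely often or reaches end. The outer and inner views are then fair, and hence complete. So every history of Γ and T is infinite or reaches end. Every message in a source queue is copied and released, and every copy is received. Messages inside Γ are received as well. Thus the direct view is a complete run that follows the given strategy, and Lemma 2.5 applies. ∎

**Corollary 4.3.** If T ≤_d T′ and T′ ≤_e T″, then T ≤_{d+e} T″.

*Proof.* Apply Theorem 4.2 with Γ = mir(T″) and κ = e. ∎

### 4.2 Completeness

The mirror is a single machine, so it is not itself a context. We distribute it over the peers without adding any slack, adapting the characteristic sessions of [11, 12].

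**Step 1: the characteristic context.** After each interaction with r, the peer involved announces the label to all the other peers.

**Definition 4.4.** Let P be the set of peers of T′. The context C(T′) assigns to each q ∈ P the type C_q(T′), defined coinductively by:

> C_q(end) = end
>
> C_q(⊕_i q!ℓ_i.T_i) = &_i r?ℓ_i. B_q(ℓ_i). C_q(T_i)
>
> C_q(&_i q?ℓ_i.T_i) = ⊕_i r!ℓ_i. B_q(ℓ_i). C_q(T_i)
>
> C_q(⊕_i p!ℓ_i.T_i) = C_q(&_i p?ℓ_i.T_i) = &_i p?ℓ_i. C_q(T_i) for p ≠ q

Here the *broadcast* B_q(ℓ) sends ℓ to each member of P∖{q}, in a fixed order.

**Step 2: the context behaves as the mirror.**

**Lemma 4.5.** For every T and κ, the environment C(T′), r:T is κ-live if and only if (T, mir(T′)) is κ-live.

*Proof.* The only real choices in C(T′) are the selections towards r. They correspond one-to-one to the selections of the mirror. By Lemma 2.5, it suffices to translate complete runs in both directions.

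Take a complete run of (T, mir(T′)), and assign each step of the mirror to the peer concerned. After each such step the mirror is eventually not stalled, at the latest just before its next step. Insert the broadcast at that moment, with each send followed at once by its reception. No peer is stalled when it moves, so the result is a complete run of C(T′), r:T.

Conversely, take a complete run of C(T′), r:T and erase the broadcasts. All peers follow the same path of T′, since each learns every label in order. Consider two consecutive interactions with r along this path, made by p and then by q. If q = p, they occur in this order. Otherwise q first waits for the broadcast of p, so they again occur in this order.

In both cases p is not stalled at some moment between the two interactions. Its queue to r is then within capacity, and it stays so until p sends to r again. Hence all queues to r are within capacity whenever a peer interacts with r. What remains is a complete run of (T, mir(T′)). ∎

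**Step 3: preciseness.**

**Theorem 4.6 (Preciseness).** For all types T, T′ and every grade d, finite or not, the following are equivalent.

1. T ≤_d T′.
2. T safely replaces T′ with d extra slots.
3. For every context Γ, if Γ, r:T′ is 0-live, then Γ, r:T is d-live.

*Proof.* Item 1 implies item 2 by Theorem 4.2, and item 3 is a special case of item 2. Assume item 3. Since T′ ≤_0 T′, Lemma 4.5 shows that C(T′), r:T′ is 0-live. So C(T′), r:T is d-live, and Lemma 4.5 gives T ≤_d T′. ∎

Item 3 is the situation of top-down development. The specification is projected from a global type and does not rely on buffering, and the optimised code runs with buffers of size d. The environment C(T′), r:T′ is itself such a projection: its global type follows T′ and inserts the broadcasts.

For d = ∞, Theorem 4.2 and Lemma 4.5 show that T ≤_∞ T′ holds exactly when replacing T′ by T preserves liveness with unbounded queues. By [12, Theorem 7.3], the same property characterises the precise asynchronous subtyping of that paper. So **≤_∞ is the relation of [12]**. No proof below depends on this identification.

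**Corollary 4.7.** Let Γ be a κ-live typing environment. Replace the type of each participant p by a subtype at grade d_p. The result is live when each channel pq has capacity κ(pq) + d_p(pq) + d_q(pq).

*Proof.* Apply Theorem 4.2 to one participant at a time. ∎

## 5 Decidability

### 5.1 Complexity of Finite Grades

**Theorem 5.1.** Let T and T′ have total size n, and let D be the sum of a finite grade d over their channels. Then T ≤_d T′ is decidable in time n^{O(D+1)}. The problem is PSPACE-complete when d is written in unary, and EXPSPACE-complete when d is written in binary. Both lower bounds hold with a single peer.

*Proof of the upper bounds.* Each machine of (T, mir(T′)) has at most one message in excess of capacity. Up to equality of states, there are therefore at most (n+1)^{D+4} reachable configurations.

Neither machine can move infinitely often while the other stands still. So every infinite run is fair and has two infinite histories. Hence the system fails to be live exactly when one of the following is reachable:

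- a configuration without successors, other than the one with both machines at end and all queues empty;
- a cycle of configurations along which some non-empty queue is never read.

Both are reachability questions. They can be solved in time polynomial in the number of configurations. By Savitch's theorem, they can also be solved in space polynomial in n and D. ∎

For the lower bounds we use the queue machine encoding of [4]. A *queue machine* M has an alphabet Σ, an initial state s₀, an initial queue w₀, and halting states acc and rej. In any other state s it removes the first letter a and, with δ(s,a) = (s′,w), appends w and enters s′. We consider machines whose queue never becomes empty. They simulate a Turing machine that uses space m with a queue of length m + O(1).

With fresh labels stop and err, define

> E = μt. p!{ a. p?a. t (a ∈ Σ), stop. p?stop. end }
>
> T_M = p!w₀. T_{s₀}
>
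> T_s = &_{a∈Σ} p?a. p!w. T_{s′} where δ(s,a) = (s′,w)
>
> T_acc = p!stop. μt. p?{ a. t (a ∈ Σ), stop. end }  T_rej = p!err. end

**Lemma 5.2.** If M rejects, then T_M ≤_∞ E fails. If M does not reject and its queue never holds more than m letters, then T_M ≤_{m+1} E.

*Proof.* Neither T_M nor mir(E) has a real choice, so there is a single strategy. Let T_M send whenever it is at a selection. When it is at a branching, let the mirror take the first letter from rp and send it back, and let T_M receive it. Until M halts, the queue of rp at each branching is the queue of M.

If M runs forever or accepts, this run is complete. Under the stated bound, rp never holds more than m+1 letters. If M rejects, then T_M sends err, which the mirror can never receive. ∎

*Proof of the lower bounds in Theorem 5.1.* Take a deterministic Turing machine that halts in polynomial or exponential space, together with an input. Let M simulate it with queue bound m. By Lemma 5.2 and monotonicity, M accepts exactly when T_M ≤_{m+1} E. The number m has polynomial length in unary in the first case, and in binary in the second. ∎

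### 5.2 When a Computable Grade Suffices

For many streaming protocols no grade needs to be supplied.

**Theorem 5.3.** Let T and T′ have at most n states each. Suppose that every cycle of T′ uses every channel occurring in T or T′. Suppose also that one of the following holds.

- (a) All cycles of T and T′ use the channels in the same proportions.
- (b) Every state of T can reach end, and every terminating path of T carries the same sequence of labels on each channel as some terminating path of T′.

Then T ≤_∞ T′ if and only if T ≤_{5n³} T′. In particular, ≤_∞ is in PSPACE on such pairs.

Neither case restricts the number of peers or the use of choices. Case (a) covers fixed-rate pipelines. Case (b) allows rates that depend on the labels. It holds when T′ can always terminate and T only reorders its actions.

*Proof.* One direction is monotonicity. For the other, assume T ≤_∞ T′, fix a strategy, and take a complete run ρ with unbounded queues. Let α and β be the histories of T and of the mirror. They carry the same labels on each channel, so they have the same length.

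Write α_c(i) and β_c(i) for the number of uses of channel c in the first i steps. Any n consecutive steps of T′ contain a cycle, so they use every channel. We first show that, with N = 2n²,

> |α_c(i) − β_c(i)| ≤ N for all c and i. (∗)

Under (a), let v_c be the common proportion of c. A finite path splits into cycles and fewer than n further steps. So both counts are within n of i·v_c.

Under (b), extend the first i steps of α by fewer than n steps to a terminating path. Let β′ be the path of T′ with the same labels on each channel. Let j be largest such that the first j steps of β′ use each channel c at most α_c(i) times. A path of T′ is determined by the labels on its channels, so these are also the first j steps of β.

If β′ continues after step j, it does so on a channel c whose α_c(i) uses are exhausted. That channel is used fewer than n more times, so β′ has fewer than j + n² steps. Since β′ has at least i steps, 0 ≤ i − j < n². For every c, both α_c(i) and β_c(i) lie between β_c(j) and β_c(j) + i − j. This proves (∗).

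Now let d = 5n³, and let π be a fair run under d that follows the same strategy. It is also a run with unbounded queues, so its histories are prefixes of α and β by Lemma 2.4. If π is infinite, both histories are infinite and π is complete. If π ends with no machine stalled, it is also fair with unbounded queues, and again complete.

It remains to exclude that π ends with a stalled machine. Suppose it does, after i steps of T and j steps of the mirror. Then |α_c(i) − β_c(j)| > d for some c. By (∗), any stalled machine has taken more steps than the other, and

> |i − j| > d − N ≥ n(N+1).

The other machine is thus neither stalled nor finished, so it waits at a branching on some channel c′. It would accept the next message, as it does in ρ. Hence the queue of c′ is empty, and α_{c′}(i) = β_{c′}(j). By (∗), β uses c′ at most N times between steps i and j. But that interval is longer than n(N+1), a contradiction. ∎

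## 6 Example: The Cost of Double Buffering

The main case study of [12, §6] is a controller with peers src and sk. Write o_i for its i-th output to src. Write X_i for the three actions that follow it: an input from src, an input from sk, and an output to sk. The basic and optimised controllers are

> T_ctl = o₁ X₁ o₂ X₂ o₃ X₃ …  T*_ctl = o₁ o₂ X₁ o₃ X₂ o₄ X₃ …

Let d give one slot to the channel towards src, and none to the others. Then T*_ctl ≤_d T_ctl. Indeed, T*_ctl first sends o₁. Then, for each i, the mirror receives o_i, the controller sends o_{i+1}, and both perform X_i in lockstep. By Theorem 4.6, one extra slot makes double buffering safe in every context and on every network.

That slot is necessary however large the buffers already are, and this is a general phenomenon. Below, a type without choices is a sequence of actions. An action is identified by its channel and its position on that channel.

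**Theorem 6.1.** Let k be finite. Let T and T′ be infinite types without choices that carry the same labels on each channel and use each of their channels infinitely often. Suppose that an action e precedes an action e′ in T but follows it in T′, and that e is not one of the first k outputs on its channel. Then some context is k-live with T′ but not with T.

*Proof.* Let c and c′ be the channels of e and e′, which are distinct. Build a sequence V from T′ by two shifts.

- If c is an output channel, put its i-th action in the place of its (i+k)-th, leaving the first k places empty.
- If c′ is an input channel, put its first k actions at the front, and put its (j+k)-th action in the place of its j-th.

The sequence V is ultimately periodic, so it is a type.

We have T′ ≤_k V. The mirror first sends the leading messages, if any. The two machines then go through the places in order, with the sender acting first. Between places no queue holds more than k messages, and the run is complete.

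Now consider (T, mir(V)) under grade k. Let f and f′ be the actions of the mirror in the places of e and e′. Then f′ precedes f.

Type T cannot take a step after e until f has occurred. If e is an input, f sends its message. If e is the i-th output on c, then f receives the (i−k)-th, and T is stalled until then. Symmetrically, the mirror cannot take a step after f′ until e′ has occurred.

So f must precede e′, and e′ must precede f. No run is complete. By Lemma 4.5, the context C(V) is as required. ∎

For the controllers, take e = o_{k+1} if k ≥ 1, with e′ the first action of X_k. If k = 0, take e = o₂ and e′ the first action of X₁.

## 7 Additional Results: The Limits of Decidability

Definition 4.1 quantifies over capacities and records a grade. We show that neither feature can be dropped.

### 7.1 Known Capacities

One might fix the buffer size k and ask for safe replacement on that network alone. Every system is then finite-state. Yet the question is undecidable, because contexts can exploit a full buffer.

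**Theorem 7.1.** Fix integers k ≥ 1 and d ≥ 0. It is undecidable whether every context that is k-live with T′ is (k+d)-live with T. This holds even if the types have two peers and differ only in the order of their last outputs.

*Proof.* We reduce from Post's correspondence problem [22]. Given morphisms g, h : I* → Σ*, it asks for a non-empty word x with g(x) = h(x). The idea is to hide in a full buffer which morphism r is checking.

Let # be a fresh label. For f ∈ {g,h} and a type F, define

> L_f[F] = μt. p?{ i. q?f(i). t (i ∈ I), #. q?#. F }
>
> K_f[F] = &_{i∈I} p?i. q?f(i). L_f[F]

So K_f[F] reaches F after reading x# from p and f(x)# from q, for some non-empty x. Put

> R[F] = p!{ g. (p!pad)^{k−1}. K_g[F], h. (p!pad)^{k−1}. K_h[F] }
>
> F′ = q!ok. (p!fin)^{d+1}. end  F = (p!fin)^{d+1}. q!ok. end

and let T′ = R[F′] and T = R[F]. The first k outputs fill the buffer of rp. We show that a context that is k-live with T′ but not (k+d)-live with T exists exactly when there is a solution.

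*Suppose that x is a solution.* Let y = g(x) = h(x) and Z = (r?pad)^{k−1}.(r?fin)^{d+1}.end. Take the context

> p : r!x. r!#. q?go. r?{ g. Z, h. Z }
>
> q : r!y. r!#. r?ok. p!go. end

With T′, either choice of r gives a complete run under capacity k. The check succeeds, r sends ok, q sends go, and p then reads all the messages of r.

With T, participant r sends k+d+1 messages to p before ok. It is then stalled until p reads one of them. But p waits for go, which waits for ok. So no run is complete.

*Suppose that there is no solution.* Let Γ, r:T′ be k-live, and hence (k+d)-live. Fix a strategy σ for Γ and a choice f ∈ {g,h} for r. We construct a complete run of Γ, r:T under k+d that follows them.

Let π be a run of Γ, r:T′ under k that follows σ and f, in which r stops on reaching F′, and which is otherwise fair. If r never reaches F′, then π is fair and so complete. It is also a run of Γ, r:T, and we are done.

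Otherwise r has read x# from p and f(x)# from q, for some non-empty x. Every finite prefix of π extends to a complete run, and r reads nothing more. So these are the only messages sent to r in π, and all of them are received.

*Case 1: p receives a message from r in π.* Take a finite prefix of π in which this has happened and r has reached F′. Under k+d, participant r can now perform all of F, or all of F′, without being stalled. This is because rp never holds more than (k−1)+(d+1) messages.

Both orders lead to the same configuration. The run with F′ extends to a complete run that follows σ. The same extension completes the run with F.

*Case 2: p receives nothing from r in π.* We derive a contradiction. Let f′ be the other morphism, and let ρ be a complete run of Γ, r:T′ under k that follows σ and f′. Let ρ₀ be its prefix before the first reception of a message from r.

Apply Lemma 2.4 to ρ₀ and π, with U = Γ. Condition (a) is vacuous, and condition (b) was shown above. So the histories of Γ in ρ₀ are prefixes of those in π.

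Suppose that the first reception from r in ρ is by p. At the end of ρ₀, participant p is at a branching on rp and is not stalled. In π it reaches the same node and never leaves it. Its messages that are received in ρ₀ are also received in π, so it eventually ceases to be stalled. The head of rp is the label f. If the node accepts f, this contradicts fairness. If it does not, p can never move again, which contradicts the liveness of Γ, r:T′.

So the first reception is by q, and the message is ok. Hence in ρ₀ participant r has read x′# from p and f′(x′)# from q, for some x′. These words are prefixes of x# and f(x)#. Therefore x′ = x and f′(x) = f(x), so x is a solution. ∎

It follows that capacity 0 cannot be excluded from Definition 4.1. Take the types above for k = 1, and any capacity κ that is positive on all channels. If κ(rp) = 1, the proof applies unchanged. If κ(rp) ≥ 2, the exchange in Case 1 needs no reception by p. So safe replacement over all positive capacities is undecidable too. Including 0 is realistic, since Go channels can be unbuffered and MPI guarantees no buffering for standard sends.

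Theorem 7.1 is a multiparty phenomenon.

**Proposition 7.2.** The problem of Theorem 7.1 is decidable if T and T′ have a single peer p and contexts consist of p alone.

*Proof.* Let the type S of p range over all trees, regular or not. Labels that occur in neither T nor T′ can be replaced by a single fresh label, so the alphabet is finite.

A run of S with T, or with T′, follows one branch of S, and the rest of its configuration ranges over a finite set. As in Theorem 5.1, liveness fails exactly when some branch carries a run that gets stuck or leaves a message unread. This is an ω-regular property of the branch.

So the trees that are live with T′ but not with T form an effectively regular tree language. By Rabin's theorems [24], its emptiness is decidable, and if it is non-empty it contains a regular tree. ∎

### 7.2 Transitive Approximations

A subsumption rule can be applied repeatedly. An ungraded type system therefore uses the transitive closure of its subtyping, and this rules out decidability.

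**Theorem 7.3.** Every transitive relation ⊴ with ≤_1 ⊆ ⊴ ⊆ ≤_∞ is undecidable.

*Proof.* Accepting and rejecting queue machines are recursively inseparable. If M rejects, then T_M ⊴ E fails by Lemma 5.2. We show that it holds if M accepts.

Let W and W′ be the finite sequences of actions of T_M and of E in the run of Lemma 5.2. View them as types without choices. Running in lockstep gives T_M ≤_0 W and W′ ≤_0 E.

The two sequences have the same outputs and the same inputs. In W′, outputs and inputs alternate. In W, the i-th input comes after the i-th output.

If W ≠ W′, take the least i such that the i-th input of W is preceded by more than i outputs. The action just before it is an output of index greater than i. Exchanging these two actions gives a sequence W₁ with the same properties, and W ≤_1 W₁ by Example 3.2. Finitely many exchanges lead to W′. Transitivity gives T_M ⊴ E. ∎

By Corollary 4.3, the theorem applies to the union of all finite grades. So no computable function of the types bounds the least sufficient grade in general.

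## 8 Related Work, Future Work, and Conclusion

*Precise subtyping.* Precise relations are known for binary sessions [7], for synchronous multiparty sessions [11], and for asynchronous multiparty sessions with unbounded queues [12]. The last has been reformulated by McDermott and Yoshida [19] and combined with global types by Pischke, Masters and Yoshida [20]. The asynchronous results all assume that sends never block. Li, Stutz and Wies [17] decide a different notion of refinement, which is relative to a given global type.

*Decidable approximations.* Undecidability is due to Bravetti, Carbone and Zavattaro [4] and to Lange and Yoshida [15]. Theorem 7.3 strengthens the queue machine argument of [4] to all intermediate preorders. The idea of testing a subtype against the dual of its supertype comes from [15], for binary sessions.

The closest precursor of ≤_d is the binary k-bounded subtyping of [5], which limits how many inputs an output may overtake. That paper proves it decidable for each k, proves the union over k undecidable, and gives decidable fragments that restrict choices. It does not prove preciseness for blocking sends. The algorithms of [1, 2, 3, 8] approximate the unbounded relation. They may accept pairs that no finite buffer can support.

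*Bounded buffers.* Buffer bounds for given protocols are computed in [9, 10]. Lange and Yoshida's k-multiparty compatibility [16] checks a whole system under a bound and is PSPACE-complete. Definition 3.1 is a similar check on just two machines, and Theorem 4.6 shows that it accounts for all contexts and all capacities. The relay in our proof resembles the mediums of Caires and Pérez [6]. Its two-step discipline is what makes the bound κ+d exact.

For services with bounded buffers and one monolithic partner, refinement has finite characterisations [23], in line with Proposition 7.2. Theorem 7.1 instead exploits incomplete information, as in the undecidability of distributed synthesis [21].

*Future work.* Our results concern types with directed choice and no delegation. We have not treated richer calculi or shared mailboxes. We also leave open whether the existence of a finite grade is decidable for all pairs that carry the same labels on each channel. Theorem 5.3 settles this only under its assumptions on cycles and termination.

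*Conclusion.* Message reordering can be verified both precisely and algorithmically on networks with finite buffers. This requires the subtyping judgement to record the extra space that a replacement needs, and to hold for all underlying capacities. The resulting family has the two known precise multiparty subtypings as its endpoints.
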